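\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\zz}{{\overline{z}}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\hU}{\widehat U}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Counting generalized single-valued hyperlogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

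\begin{document}
\begin{abstract}
We construct a basis of the generalized single-valued hyperlogarithms in the letters $0,1,\zz$ at all weights. A lower bound, valid at all weights, meets the upper bounds computed by Schnetz and proves his conjectured dimensions. The first entry condition characterizes the symbols of these functions up to weight eight and fails to do so from weight nine on. For every closed alphabet the single-valued functions have positive density.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of F. Brown \cite{BrSV}, there is one single-valued multiple polylogarithm on $\CC\backslash\{0,1\}$ for each word in two letters. Weight $n$ therefore has dimension $2^n$. The first example beyond logarithms is the Bloch-Wigner dilogarithm $D(z)$.

Massless three-point integrals in quantum field theory need more. Chavez and Duhr \cite{CD} found that the dimensionally regularized one-loop triangle already contains a single-valued primitive of
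\begin{equation}\label{Dzz}
\frac{D(z)}{z-\zz}.
\end{equation}
Schnetz \cite{GSVH} developed a theory of iterated single-valued primitives with denominators $z-\beta(\zz)$, where the letter $\beta$ is a fractional linear transformation. These generalized single-valued hyperlogarithms (GSVHs) are the function space in which graphical functions are calculated \cite{gfe,gfex}.

That theory integrates every admissible integrand, but it leaves open how many there are. The function (\ref{Dzz}) is admissible only because $D$ vanishes on the real axis. Let $d_n$ be the dimension at weight $n$ for the alphabet $0,1,\zz$. Schnetz proved the values of $d_n$ for $n\leq5$. For $n\leq9$ he computed upper bounds and conjectured that they are attained. He fitted the first terms of a generating function to these data, and he asked for a construction of the `exceptional' GSVHs, which do not come from antisymmetrization.

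In physics, such spaces are usually described by the first entry condition \cite{GMSV}: the symbol must begin with $z\zz$ or $(1-z)(1-\zz)$. Let $e_n$ be the dimension of the space of integrable symbols of weight $n$ with this property. A function with such a symbol need not be single-valued, but up to weight four it can be corrected by terms of lower weight \cite{CD}.

We define integers $d_n^\ast$ by
\begin{equation}\label{dstar}
\sum_{n\geq0}d_n^\ast X^n=\frac{1-3X+X^3+X^5-X^9}{(1-2X)(1-3X)}.
\end{equation}
This is Schnetz's ansatz with no further terms in the numerator.

\begin{thm}\label{mainthm}
The following holds for the alphabet $0,1,\zz$.
\begin{enumerate}
\item We have $d_n\geq d_n^\ast$ for all $n$, and $d_n=\kappa\,3^n+O(2^n)$ with $\kappa>0$.
\item We have $d_n=d_n^\ast$ for $n\leq10$, see Table \ref{tab}. Moreover, $d_n<1.04\,d_n^\ast$ for all $n$, and $0.1233<\kappa<0.1262$.
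\item Up to weight eight, every integrable symbol which obeys the first entry condition belongs to a single-valued function. This fails at every weight $n\geq9$, where $e_n\geq d_n+d_{n-9}$.
\end{enumerate}
\end{thm}

\begin{table}[h]
\begin{tabular}{l|rrrrrrrrrrr}
$n$&0&1&2&3&4&5&6&7&8&9&10\\\hline
$d_n$&1&2&4&9&21&52&134&358&986&2781&7989\\
$e_n$&1&2&4&9&21&52&134&358&986&2782&7994
\end{tabular}
\caption{Dimensions of GSVHs and of first entry symbols.}\label{tab}
\end{table}

Statements (2) and (3) use one upper bound that Schnetz obtained by computer, see (\ref{computer}). Nothing else in the article depends on a computer calculation. We do not prove $d_n=d_n^\ast$ for $n>10$.

Symbols that cannot be completed to functions have been observed in the hexagon bootstrap \cite{cosmic}, where the admissible constants are restricted. In statement (3) all complex constants are allowed.

The proof explains the numerator in (\ref{dstar}). The term $X^3$ comes from a loop along the real axis. The term $X^5$ comes from an identity in a braid Lie algebra. The Drinfeld associator destroys this identity four degrees later, and this produces $-X^9$.

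The asymptotic part of the theorem extends to closed alphabets (Definition \ref{closeddef}). They include, after adding constant letters, the denominators found in graphical functions in \cite{Panzer}.

\begin{thm}\label{closedthm}
Let $\Sigma$ be a closed alphabet with $N\geq2$ constant letters. The GSVHs in $\Sigma$ have dimension $\kappa_\Sigma|\Sigma|^n+O(N^n)$ at weight $n$, with $\kappa_\Sigma>0$.
\end{thm}

Section \ref{sectit} fixes the notation. In Section \ref{sectsv} we express single-valuedness by three linear conditions on a generating series. Section \ref{sectconstr} solves these conditions and gives a basis. Section \ref{sectreal} studies the restriction to the real axis, and Section \ref{sectdim} proves Theorem \ref{mainthm}. In Section \ref{sectexc} we answer Schnetz's questions on exceptional GSVHs. Theorem \ref{closedthm} is proved in Section \ref{sectclosed}.

\section{Iterated integrals}\label{sectit}
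Let $z,w\in\CC\backslash\{0,1\}$ be independent variables with $z\neq w$. Let $\fg$ be the graded complex Lie algebra with generators $x_0,x_1,y_0,y_1,t$ of degree one and relations
$$
[x_0,y_1]=[x_1,y_0]=[t,x_i+y_i]=[x_i,y_i+t]=0,\qquad i=0,1.
$$
It is the infinitesimal pure braid Lie algebra on the four strands $0,w,z,1$ modulo its center. The elements $x_0,x_1,t$ freely generate an ideal, and the quotient is free on $y_0,y_1$ \cite{Drinfeld,BrM0n}. We put
$$
u_i=x_i+y_i,\qquad a_i=x_i-y_i,\qquad c_i=u_i+t.
$$
The relations become
\begin{equation}\label{rels}
[t,u_i]=[c_i,a_i]=0,\qquad[u_0,u_1]=[a_0,a_1],\qquad[u_0,a_1]+[u_1,a_0]=0.
\end{equation}

Let $U$ be the enveloping algebra of $\fg$. It contains the free algebras $A=\CC\langle u_0,u_1\rangle$ and $B=\CC\langle x_0,x_1,t\rangle$. Both pairs $u_0,u_1$ and $a_0,a_1$ map to free generators of the above quotient. The Poincar\'e-Birkhoff-Witt theorem (PBW) gives
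\begin{equation}\label{PBW}
U=A\otimes B=a_0U\oplus a_1U\oplus B.
\end{equation}
The Hilbert series of $U$ is $1/((1-2X)(1-3X))$. A hat denotes the completion by degree, and $O(k)$ stands for terms of degree $\geq k$. The lowest degree terms of the elements of a subspace $V$ span $\gr V$. We write $\fl$ for the free Lie algebra on $u_0,u_1$, and $\fe$ for the Lie subalgebra generated by $t,a_0,a_1$.

The form
$$
\Omega=\sum_{i=0,1}\big(x_i\,\dd\log(z-i)+y_i\,\dd\log(w-i)\big)+t\,\dd\log(z-w)
$$
is flat. Let $G$ be an invertible $\hU$-valued solution of $\dd G=G\Omega$. The map $\ell\mapsto\ell(G)$ is a bijection from the linear forms on $\hU$ that vanish on $\hU_{>n}$ to the iterated integrals of weight $\leq n$ \cite{Chen,BrM0n}. For $w=\zz$ these are the generalized hyperlogarithms of \cite{GSVH} in the alphabet $0,1,\zz$ with constant coefficients.

The symbol of $\ell(G)$ is the component of $\ell$ of highest degree. It obeys the first entry condition if and only if it vanishes on $\fe U$. Hence $e_n=\dim(U/\fe U)_n$.

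\begin{defn}
Let $\sG$ be the space of real-analytic functions $f$ on $\CC\backslash\{0,1\}$ with two properties.
\begin{enumerate}
\item On the upper half plane, $f(z)=\ell(G(z,\zz))$ for some $\ell$.
\item At $s=0,1$, the function $f$ has a single-valued expansion: it is a polynomial in $\log|z-s|^2$ whose coefficients are convergent power series in $z-s$ and $\zz-s$. The same holds for $f(1/z)$ at $0$.
\end{enumerate}
Let $\sG_n$ be the subspace of weight $\leq n$, $D_n=\dim\sG_n$, and $d_n=D_n-D_{n-1}$.
\end{defn}
By \cite[Section 6]{GSVH}, $\sG$ is Schnetz's space $\sG^\CC_{\{0,1,\zz\}}$.

\section{Single-valuedness}\label{sectsv}
\subsection{Local theory}
Let $\fh_i$ be the Lie algebra generated by $t$ and $a_i$. It commutes with $c_i$. The part of $\Omega$ which is singular at the origin is
$$
\Omega_0=\frac{c_0}2\,\dd\log(zw)+\frac{a_0}2\,\dd\log\frac zw+t\,\dd\log\frac{z-w}{\sqrt{zw}}.
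$$

\begin{lem}\label{Plem}
There is a holomorphic $\hU$-valued function $P$ on $|z|,|w|<1$ with $P(0,0)=1$ and $\dd P=P\Omega-\Omega_0P$.
\end{lem}
\begin{proof}
Let $\mathcal E=z\partial_z+w\partial_w$. The contraction of $\Omega$ with $\mathcal E$ is $c_0+\varrho$, where $\varrho=x_1z/(z-1)+y_1w/(w-1)$. Because $\mathcal E$ is invertible on holomorphic functions that vanish at the origin, we can solve $\mathcal EP+[c_0,P]=P\varrho$, $P(0,0)=1$, uniquely, degree by degree in $U$.

The form $\Omega'=(P\Omega-\dd P)P^{-1}$ is flat, and its contraction with $\mathcal E$ is $c_0$. So, its Lie derivative along $\mathcal E$ is $-[c_0,\Omega']$. Expand $\Omega'$ into forms $\Omega'_k$ that are homogeneous of degree $k\geq0$ in $(z,w)$. We get $(k+\ad c_0)\Omega_k'=0$. Hence $\Omega'=\Omega'_0=\Omega_0$.
\end{proof}

We now normalize $G$ by
\begin{equation}\label{Gnorm}
G=E(w/z)\,(zw)^{c_0/2}\,P(z,w).
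\end{equation}
Here $E$ solves the equation given by the last two terms of $\Omega_0$, and $(1-w/z)^{-t}E$ is holomorphic with value 1 at $w=z$. All branches of $E$ take values in $\exp\widehat\fh_0$. We continue $G$ from $0<w<z<1$ to $w=\zz$, $\mathrm{Im}\,z>0$, near the interval $(0,1)$.

\begin{lem}\label{loclem}
For $f=\ell(G(z,\zz))$ the following are equivalent.
\begin{enumerate}
\item $\ell(t\hU+a_0\hU)=0$.
\item $f$ has a single-valued expansion at $0$.
\item $f$ extends real-analytically to a punctured disk around $0$.
\end{enumerate}
\end{lem}
\begin{proof}
If (1) holds, $E$ drops out of (\ref{Gnorm}) and
\begin{equation}\label{locform}
f=\ell\big((z\zz)^{c_0/2}P(z,\zz)\big).
\end{equation}
This gives (2), which implies (3).

Assume (3). Then $\ell(G)$ is holomorphic in a neighborhood in $\CC^2$ of a small circle $w=\zz$, $|z|=\epsilon$. Consider two loops in this neighborhood. The first is a small loop around $z=w$. The second follows the circle and bypasses its two real points. The product $zw$ has winding number zero on both loops. So, they multiply $G$ from the left by elements $M_1,M_2\in\exp\widehat\fh_0$. The linear parts of their logarithms are $2\pi\ii t$ and $2\pi\ii(a_0+mt)$ for some integer $m$. Therefore these logarithms generate $\widehat\fh_0$ topologically.

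The set of all $\xi$ with $\ell(\xi\hU)=0$ is a closed right ideal. It contains $M_j-1$ because $\ell(M_jG)=\ell(G)$. Hence it contains $\log M_j$, and so it contains $\widehat\fh_0$.
\end{proof}

\subsection{Global theory}
The function $(z-w)^{-t}G$ is holomorphic along $0<z=w<1$. Its restriction $Z_0(z)=z^{u_0}P(z,z)$ solves
\begin{equation}\label{KZ}
\dd Z=Z\big(u_0\,\dd\log z+u_1\,\dd\log(1-z)\big),
\end{equation}
as one sees by applying $\partial_z+\partial_w$. The same construction at the point 1 gives solutions $G_1$ and $Z_1\sim(1-z)^{u_1}$. The constant $\Phi=GG_1^{-1}$ commutes with $t$, because $(z-w)^{-t}\Phi(z-w)^t$ is holomorphic at $z=w$. Hence $\Phi=Z_0Z_1^{-1}$ is the Drinfeld associator \cite{Drinfeld},
$$
\Phi=\Phi(u_0,u_1)=1+\lambda[u_0,u_1]+O(3),\qquad\lambda^2=\zeta(2)^2.
$$
Let $\fh$ be the closed Lie algebra generated by $t$, $a_0$, and $a_1'=\Phi a_1\Phi^{-1}$. Let
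$$
J=\fh\hU=t\hU+a_0\hU+a_1'\hU.
$$

\begin{thm}\label{critthm}
The function $f=\ell(G)$ is in $\sG$ if and only if $\ell(J)=0$. In this case $f(x)=\ell(Z_0(x))$ for $0<x<1$.
\end{thm}
\begin{proof}
By Lemma \ref{loclem} for $G$ and for $G_1$, the condition $\ell(J)=0$ says that $f$ has single-valued expansions at 0 and 1. So, it is necessary.

Assume that it holds. Near each of the three real intervals between $0$, $1$, and $\infty$, the function $\ell(G)$ is a polynomial in $\log(z-w)$ with holomorphic coefficients. It has no logarithm near an endpoint 0 or 1, and hence none along the whole interval. So, $f$ continues through each interval to the lower half plane. The three continuations agree because $f$ is single-valued at 0 and at 1. Thus $f$ is real-analytic on $\CC\backslash\{0,1\}$.

The space of iterated integrals is stable under inversion. The implication (3)$\Rightarrow$(2) of Lemma \ref{loclem} for $f(1/z)$ gives the expansion at infinity. The last statement follows from $\ell(G)=\ell((z-w)^{-t}G)$.
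\end{proof}

\section{Construction of all GSVHs in $0,1,\zz$}\label{sectconstr}
Because $a_1'=a_1+O(2)$, Equation (\ref{PBW}) implies $\hU=a_0\hU\oplus a_1'\hU\oplus\hB$. The projection $j:\hU\to\hB$ is right $B$-linear and does not lower degrees. From (\ref{PBW}) and $[t,A]=0$ we see that $Y=j(J)$ is the closed span of the elements
\begin{equation}\label{Ygen}
j(r)\,t\,b,\qquad r\in A,\;b\in B.
\end{equation}
By Theorem \ref{critthm}, $\sG$ is the space of linear forms of finite degree on $\hB/Y$.

Let $R_n$ be the rank of the restriction of $\sG_n$ to the interval $(0,1)$, and let $r_n=R_n-R_{n-1}\geq0$. By Theorem \ref{critthm}, $R_n$ is the codimension in $\hA$ of
$$
\sK_n=\hA\cap(J+\hU_{>n}).
$$
In particular, $R_n<2^{n+1}$.

\begin{prop}\label{recprop}
Write $\partial_zf=f_0/z+f_1/(z-1)+f_t/(z-\zz)$. The map $f\mapsto(f_0,f_1,f_t)$ gives an exact sequence
$$
0\longrightarrow\CC\longrightarrow\sG_{n+1}\longrightarrow\sG_n\oplus\sG_n\oplus\{h\in\sG_n:h|_{(0,1)}=0\}\longrightarrow0.
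$$
Hence
\begin{equation}\label{rec}
D_{n+1}=1+3D_n-R_n,\qquad d_{n+1}=3d_n-r_n.
\end{equation}
\end{prop}
\begin{proof}
A linear form $\ell$ on $B$ is freely determined by $\ell(1)$ and by the forms $\ell_\xi(b)=\ell(b\xi)$, $\xi=x_0,x_1,t$. These forms give $f_0,f_1,f_t$. By (\ref{Ygen}),
$$
Y=Yx_0+Yx_1+Yt+j(\hA)t.
$$
So, $\ell$ vanishes on $Y$ if and only if all $\ell_\xi$ vanish on $Y$ and $\ell_t$ vanishes on $j(\hA)$.
\end{proof}
The exact sequence also follows from Schnetz's existence theorem. The above proof has the advantage that it uses only $a_1'=a_1+O(2)$. It therefore applies to other series in place of $\Phi$.

Order the words in $x_0,x_1,t$ first by length and then lexicographically. The leading word of a series is its smallest word. We call a word normal if it is not the leading word of an element of $Y$. Let $\Pi$ be the set of normal words that are leading words of elements of $j(\hA)+Y$.

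\begin{cor}\label{basiscor}
A word is normal if and only if it has no prefix $\pi t$ with $\pi\in\Pi$. Expand $j(G)$ modulo $Y$ in normal words. The coefficients of the words of length $\leq n$ are a basis of $\sG_n$.
\end{cor}
\begin{proof}
The normal words are a topological basis of $\hB/Y$, compatible with the degree filtration. This gives the last statement, and it shows that $\Pi$ has $r_n$ words of length $n$. By (\ref{Ygen}), a word with a prefix $\pi t$ is not normal. The numbers of words without such a prefix obey the recursion (\ref{rec}) for $d_n$. So, all of them are normal.
\end{proof}
The set $\Pi$ is found inductively by Gaussian elimination on the series $j(r)$, where $r$ runs through the words in $u_0,u_1$. This involves fewer than $2^{n+1}$ series up to weight $n$. The basis spans all GSVHs in the alphabet, including the exceptional ones.

\section{The real axis}\label{sectreal}
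By (\ref{rec}), a lower bound for the dimensions follows from elements of $\sK_n$. We construct two. Put
$$
\varphi_2=[u_0,u_1],\qquad\varphi_4=[u_0,[u_0,\varphi_2]]+[u_0,[u_1,\varphi_2]]+[u_1,[u_1,\varphi_2]].
$$

\subsection{An exact relation}
\begin{lem}\label{omegalem}
There exists $\omega\in\hA\cap J$ with $\omega=\varphi_2+O(3)$.
\end{lem}
\begin{proof}
Let $u_\infty=-u_0-u_1$, and let $\xi_0=x$, $\xi_1=1-x$, $\xi_\infty=1/x$. On both sides of each point $s=0,1,\infty$ of the real projective line, (\ref{KZ}) has the solution $Z_s=|\xi_s|^{u_s}P_s$, with $P_s$ analytic and $P_s(s)=1$. The symmetry $x\mapsto1/(1-x)$ shows that, on the three intervals,
$$
Z_0=\Phi(u_0,u_1)Z_1,\qquad Z_1=\Phi(u_1,u_\infty)Z_\infty,\qquad Z_\infty=\Phi(u_\infty,u_0)Z_0.
$$
Let $W$ be the product of the three associators, in this order. Each of them has the quadratic term $\lambda\varphi_2$. So, $W=1+3\lambda\varphi_2+O(3)$.

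Let $f=\ell(G)\in\sG$. Near $s$, its restriction to the real line is a polynomial in $\log|\xi_s|$ with analytic coefficients. The same is true for $\ell'(Z_s)$, for any linear form $\ell'$ of finite degree. If two such functions agree on one side of $s$, they agree on the other side. Starting from $f=\ell(Z_0)$ on $(0,1)$ and going once around the projective line, we get $\ell(WZ_0)=\ell(Z_0)$. Hence $\ell(W-1)=0$ for all these $\ell$. By Theorem \ref{critthm}, $\omega=(W-1)/(3\lambda)$ is in $J$.
\end{proof}

\begin{ex}
At weight two the restriction to the real axis has a kernel, which is spanned by $D(z)$. Proposition \ref{recprop} turns it into the primitive of (\ref{Dzz}).
\end{ex}

\subsection{An approximate relation}
\begin{lem}\label{philem}
The elements $\varphi_2$ and $\varphi_4$ are in $\fe$.
\end{lem}
\begin{proof}
By (\ref{rels}), $\varphi_2=[a_0,a_1]=[c_0,c_1]$. Put $a=a_0+a_1$, $p=[c_0,a_1]$, and $q=[c_1,a_0]$. Then $p+q=[t,a]\in\fe$. Because $c_i$ commutes with $t$ and $a_i$, we get
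$$
[c_0,\varphi_2]=[a_0,p],\quad[c_1,\varphi_2]=[q,a_1],\quad[c_0,q]=[\varphi_2,a_0],\quad[c_1,p]=-[\varphi_2,a_1].
$$
With $p+q=[t,a]$ this yields
$$
[c_0,p]=[t,p]-[\varphi_2,a_0],\qquad[c_1,q]=[t,q]+[\varphi_2,a_1].
$$
On $\fl$ we have $\ad u_i=\ad c_i$. Modulo $\fe$, the three terms of $\varphi_4$ are therefore
$$
[a_0,[t,p]],\qquad[q,p]=[[t,a],p],\qquad[a_1,[t,p]].
$$
Their sum is $[t,[a,p]]$. Finally, $[a,p]=[c_0+c_1,\varphi_2]+[a_1,[t,a]]$. The first term commutes with $t$ and the second is in $\fe$.
\end{proof}

The cubic term of $\Phi$ can be removed. We use the following results of Drinfeld \cite{Drinfeld}, see also \cite{BarNatan}. Every associator $\Psi$ with the same quadratic term as $\Phi$ gives an isomorphism from the Malcev Lie algebra of the pure braid group on the strands $0,w,z,1$, modulo its center, to $\widehat\fg$. The associated graded isomorphism does not depend on $\Psi$. The construction is compatible with adding and with doubling strands. For the bracketing $(0(wz))1$ it therefore maps
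\begin{itemize}
\item the braids of $0,w,z$ onto $\widehat\fh_0\oplus\CC c_0$,
\item the braids of $w,z,1$ onto $\Psi(\widehat\fh_1\oplus\CC c_1)\Psi^{-1}$,
\item the braids in which $w$ and $z$ stay together onto $\widehat\fl\oplus\CC t$.
\end{itemize}
Moreover, there exists an even associator, $\Psi(-u_0,-u_1)=\Psi(u_0,u_1)$.

Composing the isomorphisms for $\Phi$ and for an even $\Psi$ gives an automorphism of $\hU$ which is the identity on $\gr\hU$. In the three Lie algebras above, $\widehat\fh_0$, the conjugate of $\widehat\fh_1$, and $\widehat\fl$ are cut out by conditions on the linear part. So, the automorphism preserves $\hA$ and maps $\fh$ to the Lie algebra that is defined with $\Psi$. It does not change $D_n$, $R_n$, or $\gr\fh$, and Lemma \ref{omegalem} remains valid. Until the end of Section \ref{sectdim} we replace $\Phi$ by $\Psi$.

\begin{lem}\label{rholem}
There exists $\rho\in\fg$ of degree eight such that $\fh$ contains an element $\varphi_4+\rho+O(9)$.
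\end{lem}
\begin{proof}
We have $\Psi=\exp(\lambda\varphi_2+O(4))$. Hence $\eta=[a_0,a_1']=\varphi_2+O(4)$ is in $\fh$. So is
$$
a_1''=\mathrm e^{-\lambda\eta}a_1'\,\mathrm e^{\lambda\eta}=a_1+O(5).
$$
By Lemma \ref{philem}, $\varphi_4$ is a Lie polynomial of degree four in $t,a_0,a_1$. Substituting $a_1''$ for $a_1$ gives an element of $\fh$ which equals $\varphi_4+O(8)$.
\end{proof}

\begin{prop}\label{Rprop}
The space $\sK_n$ contains $\sK_n^\ast=\omega\hA+\varphi_4\hA_{\geq n-7}+\hA_{>n}$. In particular, $R_n\leq R_n^\ast$, where
$$
\sum_{n\geq0}R_n^\ast X^n=\frac{1-X^2-X^4+X^8}{(1-X)(1-2X)}.
$$
If $R_n=R_n^\ast$, then $\sK_n=\sK_n^\ast$ and $\gr\sK_n=\varphi_2A+\varphi_4A_{\geq n-7}+A_{>n}$.
\end{prop}
\begin{proof}
The inclusion follows from Lemmas \ref{omegalem} and \ref{rholem}. The lexicographically first words of $\varphi_2$ and $\varphi_4$ are $u_0u_1$ and $u_0^3u_1$. Neither is a prefix of the other. So, the sum $\varphi_2A+\varphi_4A$ is direct, and $\varphi_2A+\varphi_4A_{\geq n-7}+A_{>n}$ has codimension $R_n^\ast$ in $A$. This space is contained in $\gr\sK_n^\ast$.
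\end{proof}

\section{Dimensions}\label{sectdim}
\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{mainthm} (1)]
By (\ref{dstar}), the partial sums $D_n^\ast$ of the $d_n^\ast$ obey (\ref{rec}) with $R_n^\ast$ in place of $R_n$. For $\Delta_n=D_n-D_n^\ast$ we get
\begin{equation}\label{Delta}
\Delta_0=0,\qquad\Delta_{n+1}=3\Delta_n+(R_n^\ast-R_n)\geq3\Delta_n.
\end{equation}
Hence $d_n-d_n^\ast=\Delta_n-\Delta_{n-1}\geq0$. Solving (\ref{rec}) gives
\begin{equation}\label{kappa}
d_n=\kappa\,3^n+\sum_{m\geq n}3^{n-1-m}r_m,\qquad\kappa=1-\sum_{m\geq0}3^{-m-1}r_m.
\end{equation}
The first sum is $O(2^n)$ because $0\leq r_m<2^{m+1}$. Moreover,
$$
\kappa\geq\kappa^\ast:=\lim_{n\to\infty}3^{-n}d_n^\ast=\frac{809}{6561}>0.1233.\qedhere
$$
\end{proof}

\subsection{The upper bound}
Schnetz derived upper bounds for $D_n$ from linear conditions on the series expansions at $0,1,\infty$, which he solved by computer. The entries of \cite[Table 1]{GSVH} are the successive differences of these bounds, see \cite[Section 8.3]{GSVH}. We need only the last bound,
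\begin{equation}\label{computer}
D_9\leq4348.
\end{equation}
Because $D_9^\ast=4348$, we get $\Delta_9=0$. By (\ref{Delta}), $R_n=R_n^\ast$ for all $n\leq8$.

Let $\fk=\fl\cap\gr\fh$. By Lemma \ref{philem} and $\fe\subseteq\gr\fh$, it contains the free Lie algebra $\fk'$ on $\varphi_2,\varphi_4$. From PBW we get $\gr J=(\gr\fh)U$. We also see that the image of $A$ in $U/\gr J$ is $A/\fk A$. Let $s(X)=\sum s_nX^n$ be its Hilbert series. It is the Hilbert series of the symmetric algebra on $\fl/\fk$.

\begin{lem}\label{klem}
The Lie algebra $\fk$ has no elements of odd degree, and $\fk=\fk'$ in degrees $\leq9$. Moreover, $\rho\notin\fl+\gr\fh$.
\end{lem}
\begin{proof}
The quotient of $\fg$ by $t$ is the product of the free Lie algebras on $x_0,x_1$ and on $y_0,y_1$. Because $\Psi$ is even, the image of $\fh$ lies in the graph of the isomorphism $x_i\mapsto-y_i$. So does the image of $\gr\fh$. An element $\varphi\in\fl$ maps to $(\varphi(x),\varphi(y))$. It lies in the graph only if it is even.

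An element of $\fk$ of degree $n\leq8$ is in $\sK_n$. By Proposition \ref{Rprop} it is in $\varphi_2A+\varphi_4A=\fk'A$. By PBW it is in $\fk'$.

If $\rho\in\chi+\gr\fh$ with $\chi\in\fl$ of degree eight, then $\varphi_4+\chi\in\sK_8$. This is impossible, because $\gr\sK_8$ does not contain $\varphi_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (2)]
We first show $\sK_9=\sK_9^\ast$. Because $\sK_9\subseteq\sK_8=\sK_8^\ast$, an element of $\sK_9$ is congruent modulo $\sK_9^\ast$ to $\varphi_4v+v'$, with $v\in A_1$ and $v'\in A_9$. By Lemma \ref{rholem}, $v'-\rho v\in\gr J$.

Choose a homogeneous ordered basis of $\fg$ that begins with a basis of $\gr\fh$, contains $\rho$, and ends with a basis of a complement of $\fk$ in $\fl$. This is possible by Lemma \ref{klem}. In the resulting PBW basis of $U/\gr J$, the monomials in $\rho v$ contain $\rho$ and those in $v'$ do not. Hence $v=0$ and $v'\in(\fk A)_9=(\fk'A)_9\subseteq\sK_9^\ast$.

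The sum $\varphi_2A+\varphi_4A$ is direct, so $\sK_9^\ast$ has codimension $R_9^\ast$. Thus $R_9=R_9^\ast$ and $\Delta_{10}=0$. This proves $d_n=d_n^\ast$ for $n\leq10$.

The rank of a filtered map is at least the rank of the associated graded map. So, $R_n\geq s_0+\ldots+s_n$, and (\ref{kappa}) gives $\kappa\leq1-s(1/3)/3$. With Lemma \ref{klem} and $\dim\fl_n\leq2^n/n$ we obtain
$$
\frac{s(1/3)}3\geq\Big(1-\frac19-\frac1{81}\Big)\prod_{\substack{n\geq10\\n\text{ even}}}(1-3^{-n})^{\dim\fl_n}
\geq\frac{71}{81}\Big(1-\frac9{50}\Big(\frac23\Big)^{10}\Big)>0.8738.
$$
Hence $\kappa<0.1262$. By (\ref{Delta}), $3^{-n}\Delta_n$ increases to its limit $\frac32(\kappa-\kappa^\ast)<0.0044$. Because $d_n^\ast\geq\kappa^\ast3^n$, we get $d_n-d_n^\ast\leq\Delta_n<0.04\,d_n^\ast$.
\end{proof}

\subsection{The first entry condition}
\begin{proof}[Proof of Theorem \ref{mainthm} (3)]
The symbols of the functions in $\sG$ are the linear forms on $U/(\gr\fh)U$. They are a subspace of the first entry symbols.

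The proof of Proposition \ref{recprop} with $\Phi=1$ gives $e_{n+1}=3e_n-s_n'$, where $s_n'$ is the dimension of $A/(\fl\cap\fe)A$ in degree $n$. We have $\fk'\subseteq\fl\cap\fe\subseteq\fk$. By Lemma \ref{klem}, $s'_n$ is the coefficient of $X^n$ in $(1-X^2-X^4)/(1-2X)$ for $n\leq9$. Therefore
$$
\sum_{n\geq0}e_nX^n\equiv\frac{1-3X+X^3+X^5}{(1-2X)(1-3X)}\mod X^{11}.
$$
This gives $e_n=d_n$ for $n\leq8$ and $e_9=d_9+1$. By PBW,
$$
\sum_ne_nX^n=\Big(\sum_nd_nX^n\Big)\prod_{m\geq1}(1-X^m)^{-\dim(\gr\fh/\fe)_m}.
$$
The first non-trivial factor is $(1-X^9)^{-1}$. Hence $e_n\geq d_n+d_{n-9}$.
\end{proof}

\begin{ex}
The missing function at weight nine can be described. By Lemma \ref{klem} and PBW, there is a first entry symbol $\ell$ of weight eight with $\ell(A)=0$ and $\ell(\rho)=1$. Proposition \ref{recprop} with $\Phi=1$ gives a first entry symbol $\ell'$ of weight nine with $\ell'(bt)=\ell(b)$. We get $\ell'([\rho,t])=1$. On the other hand, $\fh$ contains $[\varphi_4+\rho+O(9),t]=[\rho,t]+O(10)$. So, no single-valued function has the symbol $\ell'$.
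\end{ex}

\section{Exceptional GSVHs}\label{sectexc}
Let $\beta$ be a non-constant letter, and assume that $\tau:z\mapsto\beta(\zz)$ has a fixed point on the Riemann sphere. Following \cite[Section 8.2]{GSVH}, a single-valued primitive of $h/(z-\beta(\zz))$ is exceptional unless $\tau$ is an involution and $h=(h_1-h_1\circ\tau)h_2$ for GSVHs $h_1,h_2$. Schnetz asked for a construction of exceptional GSVHs, for their smallest weight, and whether letters occur that are not involutions and have fixed points. For the alphabet $0,1,\zz$, Corollary \ref{basiscor} answers the first question. The next proposition shows that the exceptional functions are numerous.

\begin{prop}
There is a space of dimension $(1+o(1))\,3^n/(2n)$ in $\sG_n$ in which every $h\neq0$ gives an exceptional GSVH $\int h\,\dd z/(z-\zz)$.
\end{prop}
\begin{proof}
Let $r(X)=\sum r_nX^n$. By (\ref{rec}), the enveloping algebra of $\gr\fh$ has the Hilbert series $1/((1-2X)(1-Xr(X)))$. The series $r$ has non-negative coefficients and converges for $|X|<1/2$. At $X=1/3$ we have $1-Xr(X)=\kappa>0$. So, the Hilbert series has a radius of convergence $>1/3$, and $\dim(\gr\fh)_n=o(3^n/n)$.

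The involution $\iota:x_i\leftrightarrow y_i$ preserves $J$. By (\ref{locform}) it acts on $\sG$ by $f(z)\mapsto f(\zz)$. Forgetting the strand 0 exhibits $\fg$ as a semidirect product of the free Lie algebras on $a_0,u_0,c_1$ and on $t,a_1$. These generators are eigenvectors of $\iota$. By Witt's formula, the invariant part $\fg_n^+$ has dimension $(1+o(1))3^n/(2n)$.

The degree $n$ components of the symmetric elements of $\sG_n$ restrict to all linear forms on $\fg_n^+$ that vanish on $\gr\fh$. Vanishing on the real axis imposes fewer than $2^{n+1}$ conditions. We obtain a space of the stated dimension in which every $h\neq0$ is symmetric, vanishes on the real axis, and has a symbol that is non-zero on $\fg_n^+$.

Assume $h=(h_1-h_1\circ\tau)h_2$. The first factor is antisymmetric and $h$ is symmetric, so neither factor is constant. Then the symbol of $h$ is a shuffle product, which vanishes on Lie elements. This is a contradiction.
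\end{proof}

The other two questions have an elementary answer.
\begin{prop}
Every non-constant letter is the last letter of a GSVH of weight two. The smallest weight of an exceptional GSVH is two.
\end{prop}
\begin{proof}
Let $\beta(\zz)=(a\zz+b)/(c\zz+d)$ and $Q=(c\zz+d)z-a\zz-b$. The function $Q/(1+z\zz)$ is real-analytic on the Riemann sphere. For small rational $\epsilon\neq0$,
$$
h=\log\Big(1+\frac{\epsilon Q}{1+z\zz}\Big)
$$
is a GSVH of weight one. The quotient $h/(z-\beta(\zz))$ is the product of $(c\zz+d)/(1+z\zz)$ and an analytic function of $Q/(1+z\zz)$. So, it is real-analytic on the sphere. By \cite[Theorem 1]{GSVH} it has a single-valued primitive. For $\beta(\zz)=2\zz$ this primitive is exceptional. Weight one is impossible, because $1/(z-\beta(\zz))$ has no single-valued expansion at a fixed point of $\tau$ \cite[Section 6.1]{GSVH}.
\end{proof}

\section{Closed alphabets}\label{sectclosed}
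\begin{defn}\label{closeddef}
Let $\Sigma\ni0$ be a finite set of fractional linear transformations, and let $\Sigma_0$ be the subset of constants. The alphabet $\Sigma$ is closed if, for all $\beta\neq\gamma$ in $\Sigma$, the zeros and poles of $\beta-\gamma$ in $\CC$ lie in the complex conjugate set $\overline{\Sigma_0}$.
\end{defn}

\begin{ex}
The denominators $z-\zz$, $1-z\zz$, $1-z-\zz$, $z\zz-z-\zz$ of \cite{Panzer} and the constants $0,\pm1,2,\frac12,\mathrm e^{\pm\ii\pi/3}$ form a closed alphabet with eleven letters.
\end{ex}

For closed $\Sigma$, the generalized hyperlogarithms are the iterated integrals on the complement of the curves $z=\beta(w)$, $\beta\in\Sigma$, and of the lines $w\in\overline{\Sigma_0}$. Let $\sG_\Sigma$ be the algebra of GSVHs in $\Sigma$ with constant coefficients. We use three results of \cite[Section 6]{GSVH}.
\begin{itemize}
\item[(a)] For $f\in\sG_\Sigma$ we have $\partial_zf=\sum_{\beta\in\Sigma}f_\beta/(z-\beta(\zz))$, where $f_\beta\in\sG_\Sigma$ and each term is single-valued. Only constants have $\partial_zf=0$.
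\item[(b)] For $h\in\sG_\Sigma$ and non-constant $\beta$, the quotient $h/(z-\beta(\zz))$ is single-valued if and only if $h(\beta(\zz),\zz)$ vanishes near every fixed point of $z\mapsto\beta(\zz)$. For constant $\beta$ there is no condition.
\item[(c)] Such a quotient has a primitive that is a GSVH in a possibly larger alphabet and is real-analytic outside $\Sigma_0$.
\end{itemize}

\begin{lem}\label{closedlem}
If $\Sigma$ is closed and $h$ has weight $\leq n$, the primitive $F$ in (c) is in $\sG_\Sigma$ and has weight $\leq n+1$.
\end{lem}
\begin{proof}
Integration in $z$ at fixed $w$ gives a multivalued primitive $F_1$ in the alphabet $\Sigma$ of weight $\leq n+1$. The difference $F_2=F-F_1$ is a hyperlogarithm in $w$. Every path in the $w$-plane lifts by $z=\overline w$ to a path which, after a small deformation, avoids the curves $z=\beta(w)$. Continuation along the lift leaves $F$ unchanged.

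For $b\notin\overline{\Sigma_0}$, both $F$ and the continued $F_1$ are holomorphic at generic points of the line $w=b$ near $z=\overline b$. So, every branch of $F_2$ is holomorphic at $b$, and $b$ is not a letter of $F_2$.

A product of $n+2$ variations along lifted loops annihilates $F$ and $F_1$. Hence it annihilates $F_2$, and $F_2$ has weight $\leq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closedthm}]
Let $D_n$ now be the dimension of $\sG_\Sigma$ in weight $\leq n$. Let $K^\beta\subseteq\sG_\Sigma$ be the ideal of all $h$ for which $h/(z-\beta(\zz))$ is single-valued, with weight filtration $K^\beta_n$. By (a), (c), and Lemma \ref{closedlem},
\begin{equation}\label{genrec}
D_{n+1}=1+\sum_{\beta\in\Sigma}\dim K^\beta_n.
\end{equation}
If $\Sigma=\Sigma_0$, we get $\kappa_\Sigma=1$. Otherwise let $\beta\in\Sigma$ be non-constant. Because $\Sigma$ is closed, $\tau:z\mapsto\beta(\zz)$ permutes $\Sigma_0\cup\{\infty\}$. This set has at least three points, so $\tau$ has finite order. Hence $\tau$ either has no fixed point or is the reflection in a circle.

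In the first case, $K^\beta=\sG_\Sigma$. In the second case, the points of $\Sigma_0\cup\{\infty\}$ cut the circle into at most $N+1$ arcs. On each arc, a function in $\sG_\Sigma$ restricts to a hyperlogarithm with $N$ letters. By (b), the function is in $K^\beta$ if all these restrictions vanish. In both cases $\dim K_n^\beta=D_n-O(N^n)$. From (\ref{genrec}) we get
$$
D_n=\kappa'|\Sigma|^n+O(N^n),\qquad\kappa'\geq0.
$$

It remains to show $\kappa'\neq0$. We claim $K_2^\beta\neq0$. If $\tau$ is a reflection, then $K^\beta$ contains $g-g\circ\tau$ for every single-valued hyperlogarithm $g$ with letters in $\Sigma_0$. Choose $a\neq b$ in $\Sigma_0$. If $\log|z-a|$ and $\log|z-b|$ are both invariant under $\tau$, then $\tau$ is the reflection in the line through $a$ and $b$. In this case $D((z-a)/(b-a))$ is not invariant. This proves the claim.

Because $\sG_\Sigma$ is an integral domain, the claim gives $\dim K_n^\beta\geq D_{n-2}$. By (\ref{genrec}), $D_{n+1}\geq ND_n+D_{n-2}$. So, $D_n/N^n$ is unbounded and $\kappa'>0$. The theorem follows with $\kappa_\Sigma=(1-1/|\Sigma|)\kappa'$.
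\end{proof}

We return to the alphabet $0,1,\zz$. By (\ref{Delta}) and Proposition \ref{Rprop}, the identity $d_n=d_n^\ast$ holds at all weights if and only if the following question has a positive answer.
\begin{quest}
Is $\sK_n=\sK_n^\ast$ for all $n\geq10$? In other words, do $\omega$ and $\varphi_4$ account for all constraints on the restrictions of GSVHs to the real axis?
\end{quest}

\end{document}
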